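\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}

\title{An Asymptotically Tight Bound on the Degree of\\ Symmetric Boolean Functions over $\mathbb{Z}_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modulo-$m$ degree $\deg_m(f)$ of a Boolean function $f$ is the degree of the multilinear polynomial that computes $f$ over $\Z_m$. Let $f$ be a non-constant symmetric function of $n$ bits, and let $m$ have two distinct prime factors $p$ and $q$. Sun, Sun, Wang, Wu, Xia and Zheng (2020) proved that $\deg_m(f)\ge n/(2+\frac1{p-1}+\frac1{q-1})$, and conjectured that the constant factor can be raised to $1/2$.

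We prove that $\deg_p(f)+\deg_q(f)\ge n-O_{p,q}(n/\sqrt{\log n})$, and deduce that $\deg_m(f)\ge(1/2-o(1))n$ uniformly in $m$. Both leading constants are optimal. We also decide whether the error term can be dropped. The inequality $\deg_m(f)\ge n/2$ holds whenever $m$ is not square-free, but it is false in general: we give a counterexample with $m=6$.
\end{abstract}

\section{Introduction}

Every Boolean function $f:\{0,1\}^n\to\{0,1\}$ is computed by exactly one multilinear polynomial with integer coefficients. Its degree is written $\deg(f)$, and the degree left after reducing the coefficients modulo $m$ is the \emph{modulo-$m$ degree} $\deg_m(f)$. Polynomials modulo composite numbers were studied by Barrington, Beigel and Rudich~\cite{BBR} in connection with circuits that have modular counting gates.

Modulo a single prime the degree can collapse: parity has $\deg_2=1$ and $\deg=n$. It is much harder for this to happen at two primes at once. Gopalan, Lovett and Shpilka~\cite{GLS} showed that, for fixed primes $p\ne q$ and a function depending on all $n$ variables, $\deg_p(f)=o(\log n)$ forces $\deg_q(f)\ge n^{1-o(1)}$.

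Much more is known when $f$ is \emph{symmetric} and \emph{non-trivial}, that is, a non-constant function of the Hamming weight. Over the integers, von zur Gathen and Roche~\cite{GR} proved $\deg(f)\ge n-o(n)$, and Sun and Wang~\cite{SW} recently reduced the error term to $O(n^{1/3}(\log n)^{2/3})$. These results do not bound $\deg_m(f)$ for a fixed $m$. For two distinct primes, Lee, Lokam, Tsai and Yang~\cite{LLTY} proved $\deg_p(f)\deg_q(f)=\Omega(n)$, and Li and Sun~\cite{LS} proved $p\deg_p(f)+q\deg_q(f)>n$. The best previous bound that we know of is due to Sun, Sun, Wang, Wu, Xia and Zheng~\cite[Theorem 3]{SSW}: if $pq\mid m$, then
\begin{equation}\label{eq:old}
\deg_m(f)\ge\frac{n}{2+\frac1{p-1}+\frac1{q-1}}.
\end{equation}
For $m=6$ this is $2n/7$. The same paper gives functions with $\deg_m(f)\le n/2+o(n)$ for square-free $m$, and lists the following as its first open problem.

\begin{conjecture}[\cite{SSW}]\label{conj}
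The constant factor in \eqref{eq:old} can be replaced by $1/2$.
\end{conjecture}

\paragraph*{Our Results.}
The conjecture can be read asymptotically, or as the exact inequality $\deg_m(f)\ge n/2$. We prove the first version and disprove the second. The main step is a bound on the \emph{sum} of two modular degrees.

\begin{theorem}\label{thm:sum}
Let $p\ne q$ be primes, let $n\ge4$, and put $t=\bigl\lfloor\sqrt{(\log_2n)/2}\bigr\rfloor$. Every non-trivial symmetric $f:\{0,1\}^n\to\{0,1\}$ satisfies
\[
\deg_p(f)+\deg_q(f)>n-\frac{(p+q)n}{t}-\sqrt n.
\]
\end{theorem}

The proof of \eqref{eq:old} rounds each degree up to a prime-power period and then applies the Periodicity Lemma of Fine and Wilf~\cite{FW}. This rounding loses a constant factor. We round each degree up to a multiple of a much smaller prime power, which loses only $o(n)$. In place of two periods we obtain two linear recurrences with few terms, one modulo $p$ and one modulo $q$, and we prove a periodicity lemma for such a pair. The two characteristics can be combined because a difference of two Boolean values that vanishes modulo either prime is zero.

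For composite moduli we obtain the following.

\begin{theorem}\label{thm:composite}
Let $m$ have at least two distinct prime factors, the largest being $q$. Let $f:\{0,1\}^n\to\{0,1\}$ be non-trivial and symmetric.
\begin{enumerate}
\item[(i)] $\deg_m(f)\ge n/2-O_m\bigl(n/\sqrt{\log n}\bigr)$. Moreover, $\deg_m(f)\ge n/2-O\bigl(n/(\log n)^{1/4}\bigr)$ with an implied constant independent of $m$.
\item[(ii)] For every $n$, $\deg_m(f)\ge n/(2+\frac1{q-1})$.
\item[(iii)] If $m$ is not square-free, then $\deg_m(f)>n/2$ for every $n$.
\end{enumerate}
\end{theorem}

The leading constants cannot be improved, and Theorem~\ref{thm:sum} is asymptotically tight for every ratio of the two degrees. Part (ii) of the next statement is \cite[Theorem 4]{SSW}.

\begin{proposition}\label{prop:tight}
\leavevmode
\begin{enumerate}
\item[(i)] For primes $p\ne q$ and $0<\lambda<1$, there are non-trivial symmetric functions with $n\to\infty$, $\deg_p(f)\le(\lambda+o(1))n$ and $\deg_q(f)\le(1-\lambda+o(1))n$.
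\item[(ii)] For square-free $m$, there are non-trivial symmetric functions with $n\to\infty$ and $\deg_m(f)\le(1/2+o(1))n$.
\end{enumerate}
\end{proposition}

Thus, for every square-free composite $m$,
\[
\liminf_{n\to\infty}\ \min_f\ \frac{\deg_m(f)}{n}=\frac12,
\]
where $f$ ranges over the non-trivial symmetric functions of $n$ bits. Finally, some error term is needed in Theorem~\ref{thm:composite}(i).

\begin{theorem}\label{thm:counter}
There is a non-trivial symmetric function $f$ of $n=1453$ bits with $\deg_6(f)\le726<n/2$.
\end{theorem}

\paragraph*{Organization.}
Section~\ref{sec:pre} collects facts about finite differences and periods. Section~\ref{sec:lower} proves Theorems~\ref{thm:sum} and~\ref{thm:composite}. Section~\ref{sec:upper} proves Proposition~\ref{prop:tight} and Theorem~\ref{thm:counter}. Section~\ref{sec:con} describes what remains open.

\section{Preliminaries}\label{sec:pre}

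We write $[a,b]$ for the set of integers from $a$ to $b$. The letters $p$ and $q$ denote distinct primes. From now on $f:\{0,1\}^n\to\{0,1\}$ is symmetric, and $F:[0,n]\to\{0,1\}$ is its \emph{univariate version}, defined by $f(x)=F(|x|)$.

\subsection{Finite Differences and Mahler Expansion}

Let $E$ be the shift operator, $(EG)(x)=G(x+1)$, and let $\Delta=E-1$. A function $G:\Z\to\Z_m$ has \emph{degree at most $d$} if $\Delta^{d+1}G=0$. By Newton's formula, this holds exactly when $G$ is the reduction modulo $m$ of an integer-valued polynomial of degree at most $d$. In particular, the degree of a product is at most the sum of the degrees. Applying $E^h-1$, which is a multiple of $\Delta$, lowers a degree bound by one.

\begin{fact}\label{fac:diff}
Let $G:\Z\to\Z_m$.
\begin{enumerate}
\item[(a)] If $G$ has degree at most $d$ and vanishes at $d+1$ consecutive integers, then $G=0$.
\item[(b)] If $m=p$ and $P$ is a power of $p$, then $\Delta^P=E^P-1$. So $G$ has degree less than $P$ if and only if it has period $P$.
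\item[(c)] Let $m=p$ and let $G$ have finite degree. If $H(\Delta)G=0$ for a polynomial $H\in\Z_p[u]$ whose lowest non-zero term has degree $a$, then $\Delta^aG=0$.
\end{enumerate}
\end{fact}

\begin{proof}
The first and last coefficients of the recurrence $\Delta^{d+1}G=0$ are $\pm1$, which gives (a). Part (b) is the identity $(z-1)^P=z^P-1$ over $\Z_p$. For (c), take $b\ge a$ with $\Delta^bG=0$. Then $u^a=\gcd(H(u),u^b)$ lies in the ideal generated by $H(u)$ and $u^b$.
\end{proof}

By M\"obius inversion, each monomial of degree $j$ in the polynomial of $f$ has coefficient $c_j=(\Delta^jF)(0)$, the $j$-th \emph{Mahler coefficient} of $F$; see \cite{Wilson,SSW}. Hence, for non-trivial $f$,
\[
\deg_m(f)=\max\{j\le n: c_j\not\equiv0\pmod m\}\ge1.
\]
It follows that $\deg_{m'}(f)\le\deg_m(f)$ when $m'\mid m$, and that $\deg_m(f)=\max_{p\mid m}\deg_p(f)$ when $m$ is square-free.

\begin{definition}[Extension modulo $m$]
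The function $F_m:\Z\to\Z_m$ is given by $F_m(x)=\sum_{j=0}^{n}c_j\binom xj\bmod m$.
\end{definition}

The function $F_m$ has degree at most $\deg_m(f)$ and agrees with $F$ modulo $m$ on $[0,n]$. Conversely, if a function $\Z\to\Z_m$ of degree at most $d$ agrees with $F$ modulo $m$ on $[0,n]$, then $\deg_m(f)\le d$.

\subsection{Periodicity}

We call $f$ \emph{$h$-periodic} if $F(x+h)=F(x)$ whenever $0\le x\le n-h$. In that case $F$ extends to a function on $\Z$ with period $h$. So by Fact~\ref{fac:diff}(b),
\begin{equation}\label{eq:per}
\text{if $f$ is $P$-periodic and $P$ is a power of $p$, then $\deg_p(f)\le P-1$.}
\end{equation}
In the other direction, low degree modulo $p$ removes all other primes from a short period.

\begin{lemma}\label{lem:transfer}
Let $f$ be non-trivial and $h$-periodic, with $h+\deg_p(f)\le n+1$. Then $f$ is $h_p$-periodic, where $h_p$ is the largest power of $p$ dividing $h$.

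Consequently, if a non-trivial $f$ is $h$-periodic and $p\nmid h$, then $\deg_p(f)\ge n+2-h$.
\end{lemma}

\begin{proof}
Let $d=\deg_p(f)$. The function $(E^h-1)F_p$ has degree at most $d-1$. It vanishes on $[0,n-h]$, which has at least $d$ points, so it is zero. Thus $F_p$ has period $h$ on all of $\Z$. By Fact~\ref{fac:diff}(b), every large power of $p$ is also a period, and hence so is $h_p$. Since $0\not\equiv1\pmod p$, the function $f$ is $h_p$-periodic. The second statement follows because a $1$-periodic function is trivial.
\end{proof}

\section{Lower Bounds of \texorpdfstring{$\deg_m(f)$}{degm(f)} for Symmetric Functions}\label{sec:lower}

\subsection{Two Primes -- Proof of Theorem~\ref{thm:sum}}

The theorem follows by choosing the parameters in the next lemma.

\begin{lemma}\label{lem:main}
Let $f$ be non-trivial. Let $P$ be a power of $p$, let $Q$ be a power of $q$, and let $\alpha,\beta$ be positive integers with $\deg_p(f)<\alpha P$ and $\deg_q(f)<\beta Q$. Then
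\[
n\le\alpha P+\beta Q+2^{\alpha\beta}-2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $P$ and $Q$ be the least powers of $p$ and $q$ that exceed $n/t$. Then $P\le pn/t$ and $Q\le qn/t$. Put
\[
\alpha=\lfloor\deg_p(f)/P\rfloor+1,\qquad\beta=\lfloor\deg_q(f)/Q\rfloor+1.
\]
Both degrees are at most $n$, so $\alpha,\beta\le t$ and $2^{\alpha\beta}\le\sqrt n$. Also $\alpha P\le\deg_p(f)+P$ and $\beta Q\le\deg_q(f)+Q$. Lemma~\ref{lem:main} now gives
\[
n<\deg_p(f)+\deg_q(f)+\frac{(p+q)n}{t}+\sqrt n.\qedhere
\]
\end{proof}

To prove Lemma~\ref{lem:main}, we show that two shifts of $F$ coincide as soon as they agree at $\alpha\beta$ suitable places. The point is that this number does not depend on $P$ and $Q$. Define the \emph{box} $B$ and its largest element $w$ by
\[
B=\{iP+jQ: 0\le i<\alpha,\ 0\le j<\beta\},\qquad w=(\alpha-1)P+(\beta-1)Q.
\]

\begin{lemma}[Propagation of zeros]\label{lem:zero}
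Let $P,Q$ be coprime positive integers, let $L\ge\alpha P+\beta Q-1$, and let $G:[0,L]\to\{-1,0,1\}$ satisfy
\begin{align}
\sum_{i=0}^{\alpha}(-1)^i\binom\alpha iG(y+iP)&\equiv0\pmod p&&\text{for }0\le y\le L-\alpha P,\label{eq:row}\\
\sum_{j=0}^{\beta}(-1)^j\binom\beta jG(y+jQ)&\equiv0\pmod q&&\text{for }0\le y\le L-\beta Q.\label{eq:col}
\end{align}
If $G$ vanishes on $x_0+B$ for some $x_0\in[0,L-w]$, then $G=0$.
\end{lemma}

Two ingredients below are familiar. The connectivity argument is the usual graph proof of the Periodicity Lemma~\cite{FW}. Sliding a window by means of annihilating polynomials, and then finding a period by pigeonhole, is a standard device for colourings of $\Z^2$; see for example Kari and Szabados~\cite{KS} and Kari and Moutot~\cite{KM}. Here the two recurrences hold in different characteristics, and the window must stay inside a short interval.

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
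Let $I=[0,L-w]$, so that $|I|\ge P+Q$. Call $x\in I$ \emph{good} if $G$ vanishes on $x+B$.

Suppose that $x$ and $x+P$ both lie in $I$. For each $0\le j<\beta$, the congruence \eqref{eq:row} applies with $y=x+jQ$. Its first $\alpha$ points lie in $x+B$, its last $\alpha$ points lie in $x+P+B$, and its first and last coefficients are $\pm1$. If $x$ is good, then $G(x+jQ+\alpha P)\equiv0\pmod p$ for every such $j$. These values lie in $\{-1,0,1\}$, so they are zero, and $x+P$ is good. In the same way, if $x+P$ is good then $x$ is good. Using \eqref{eq:col}, the same equivalence holds for $x$ and $x+Q$ when both lie in $I$.

Join two points of $I$ if they differ by $P$ or by $Q$. This graph is connected. Indeed, identify any $P+Q$ consecutive points of $I$ with $\Z_{P+Q}$. Adding $P$ in this group is a step of $+P$ or $-Q$ in the integers, and $P$ generates the group. So every such window is connected, and successive windows overlap.

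Since $x_0$ is good, every point of $I$ is good, and $G$ vanishes on $I+B$. Finally $I+B=[0,L]$, because the interval $I$ has at least $\max\{P,Q\}$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $T=2^{\alpha\beta}$ and suppose that $n\ge\alpha P+\beta Q+T-1$. For $x\in[0,T]$ we have $x+w\le n$, so the pattern $(F(x+b))_{b\in B}$ is defined. There are at most $T$ possible patterns. Hence two of them coincide, say those at $x_0$ and $x_0+h$, where $0\le x_0<x_0+h\le T$.

Let $L=n-h\ge\alpha P+\beta Q-1$, and define $G(x)=F(x+h)-F(x)$ on $[0,L]$. Then $G$ takes values in $\{-1,0,1\}$ and vanishes on $x_0+B$, with $x_0\le L-w$. Modulo $p$, it is the restriction of $(E^h-1)F_p$. Since $\deg_p(f)<\alpha P$, this function is annihilated by $\Delta^{\alpha P}=(E^P-1)^\alpha$, which gives \eqref{eq:row}. The same argument modulo $q$ gives \eqref{eq:col}. By Lemma~\ref{lem:zero}, $G=0$, so $f$ is $h$-periodic.

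We have $h+\deg_p(f)\le T+\alpha P-1\le n$, and likewise $h+\deg_q(f)\le n$. By Lemma~\ref{lem:transfer}, $f$ is $h_p$-periodic. As $q\nmid h_p$, the second part of that lemma gives $\deg_q(f)\ge n+2-h_p\ge n+2-h$, a contradiction.
\end{proof}

\subsection{Composite Moduli -- Proof of Theorem~\ref{thm:composite}}

For fixed $m$, part (i) is immediate from Theorem~\ref{thm:sum}. For the other statements we use the fact that a function of degree at most $n/2$ stays Boolean outside $[0,n]$.

\begin{lemma}\label{lem:extend}
Let $f$ be non-trivial, let $k\ge1$, and suppose that $D=\deg_{p^k}(f)\le n/2$. Then $F_{p^k}$ takes only the values $0$ and $1$. Its least period $P$ is a power of $p$, and $f$ is $P$-periodic. Furthermore,
\[
D\ge(1-1/p)P,\qquad\text{and}\qquad D\ge P\quad\text{if }k\ge2.
\]
\end{lemma}

The first assertion comes from the classical root count behind the bound $\deg(f)>n/2$; see~\cite{GR,SW}. The two inequalities are versions of Lemmas 7 and 3 of~\cite{SSW}. We give short proofs after deducing the theorem.

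\begin{proof}[Proof of Theorem~\ref{thm:composite}]
Write $d=\deg_m(f)$. All three parts hold if $d>n/2$, so assume $d\le n/2$.

For (ii), let $p<q$ be another prime factor of $m$. By Lemma~\ref{lem:extend} applied modulo $q$, the function $f$ is $Q$-periodic for a power $Q$ of $q$ with $Q\le dq/(q-1)$. Lemma~\ref{lem:transfer} gives
\[
d\ge\deg_p(f)\ge n+2-\frac{q}{q-1}\,d,
\]
and hence $(2+\frac1{q-1})d\ge n+2$.

For (iii), choose distinct primes $r,s$ with $r^2s\mid m$. By Lemma~\ref{lem:extend} applied modulo $r^2$, the function $f$ is $R$-periodic for a power $R$ of $r$ with $R\le d$. Then $d\ge\deg_s(f)\ge n+2-d$ by Lemma~\ref{lem:transfer}, which contradicts $d\le n/2$.

For (i), Theorem~\ref{thm:sum} and part (ii) give the two bounds
\[
d>\frac n2-\frac{qn}{t}-\frac{\sqrt n}{2}\qquad\text{and}\qquad d\ge\frac n2-\frac{n}{4q-2},
\]
where $t=\Theta(\sqrt{\log n})$. The first is the claim for fixed $m$. Using the first when $q\le\sqrt t$ and the second otherwise, we get $d\ge n/2-n/\sqrt t-\sqrt n/2$ for every $m$.
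\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
The function $F_{p^k}(F_{p^k}-1)$ has degree at most $2D\le n$ and vanishes on $[0,n]$, so it is zero. The only solutions of $a(a-1)=0$ in $\Z_{p^k}$ are $0$ and $1$. Therefore $F_{p^k}$ is the reduction of a function $U:\Z\to\{0,1\}$ that extends $F$. The functions $U$ and $U\bmod p$ have the same periods. By Fact~\ref{fac:diff}(b), the least period $P$ is a power of $p$, and $P\ge p$ because $f$ is non-trivial. Put $P'=P/p$.

Suppose that $D<(p-1)P'$. Then $U\bmod p$ is annihilated by
\[
\Delta^{(p-1)P'}=(E^{P'}-1)^{p-1}=1+E^{P'}+\dots+E^{(p-1)P'}.
\]
If $p$ Boolean values sum to $0$ modulo $p$, they are all equal. So $U$ has period $P'$, contrary to the choice of $P$.

Now suppose that $k\ge2$ and $D<P$. Over the integers,
\[
E^P-1=\Delta^P+pH(\Delta),\qquad\text{where}\quad H(u)=\sum_{j=1}^{P-1}\frac1p\binom Pju^j.
\]
We have $(E^P-1)U=0$ and $\Delta^PU\equiv0\pmod{p^2}$, so $H(\Delta)U\equiv0\pmod p$. For $0<j<P$, the $p$-adic valuation of $\binom Pj$ is $v_p(P)-v_p(j)$. Hence the lowest non-zero term of $H\bmod p$ has degree $P'$. By Fact~\ref{fac:diff}(c) and (b), $U$ again has period $P'$, a contradiction.
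\end{proof}

\begin{remark*}
Theorem 1 of \cite{SSW} states that $\deg_{p^k}(f)\ge(p-1)k$ for non-trivial symmetric $f$, once $n$ exceeds a threshold that is $O(p^2k^2)$. By Lemma~\ref{lem:extend}, the condition $n\ge2(p-1)k-2$ suffices. Indeed, a counterexample in this range has degree at most $n/2$, so it extends to counterexamples with arbitrarily many variables.
\end{remark*}

\section{Upper Bounds of \texorpdfstring{$\deg_m(f)$}{degm(f)} for Symmetric Functions}\label{sec:upper}

\subsection{Tightness -- Proof of Proposition~\ref{prop:tight}}

Part (i) uses the extremal words for the Periodicity Lemma. Part (ii) uses the function from \cite[Theorem 4]{SSW}. We choose its length by Dirichlet's theorem rather than Kronecker's, so that no linear independence hypothesis is needed.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
(i) Since $\log p/\log q$ is irrational, there are powers $P,Q\to\infty$ of $p$ and $q$ with $P/(P+Q)\to\lambda$. Let $n=P+Q-3$, and join two points of $[0,n]$ if they differ by $P$ or $Q$. This graph has $n+1$ vertices and $(Q-2)+(P-2)=n-1$ edges, so it is disconnected. Let $F$ be the indicator of one component. Then $f$ is non-trivial, $P$-periodic and $Q$-periodic. By \eqref{eq:per}, $\deg_p(f)<P$ and $\deg_q(f)<Q$.

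(ii) Let $m=p_1\cdots p_k$ and $\varepsilon>0$. By Dirichlet's simultaneous approximation theorem, there are arbitrarily large integers $\ell$ such that each $\ell/\ln p_i$ is within $\varepsilon$ of an integer $r_i$. The numbers $P_i=p_i^{r_i}$ then differ from each other by factors of at most $m^{2\varepsilon}$. Let $n=2\min_iP_i-2$, and let $F$ be the indicator of the point $n/2$. Each $P_i$ exceeds $n/2$, so $f$ is $P_i$-periodic. By \eqref{eq:per}, $\deg_m(f)<\max_iP_i\le m^{2\varepsilon}(n/2+1)$. Now let $\varepsilon$ tend to $0$.
\end{proof}

\subsection{A Counterexample -- Proof of Theorem~\ref{thm:counter}}

Let $P=2^{10}=1024$ and $Q=3^6=729$, and note that $361Q=257P+1$. Let $\Sigma$ be the set of the sixteen subset sums of $\{2,8,32,256\}$. For $\sigma\in\Sigma$ put $t_\sigma=361\sigma\bmod P$. List $\Sigma$ in increasing order of $t_\sigma$, and assign alternating signs $s_\sigma\in\{\pm1\}$:
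\begin{center}
\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|*{16}{c}}
$t_\sigma$&0&58&72&104&242&256&288&360&538&544&722&794&826&840&978&1010\\
$\sigma$&0&298&264&40&290&256&32&296&10&288&2&266&42&8&258&34\\
$\sigma\bmod3$&0&1&0&1&2&1&2&2&1&0&2&2&0&2&0&1\\
$s_\sigma$&$+$&$-$&$+$&$-$&$+$&$-$&$+$&$-$&$+$&$-$&$+$&$-$&$+$&$-$&$+$&$-$
\end{tabular}
\end{center}
The signs in the residue classes $0,1,2$ modulo $3$ sum to $3,-3,0$ respectively. Therefore
\begin{equation}\label{eq:signs}
\sum_{\sigma\in\Sigma}s_\sigma\,g(\sigma)=0\qquad\text{for every $g:\Z\to\Z_3$ with period $3$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $x\in\Z$ let $\tau(x)=361(x-725)\bmod P$, taken in $[0,P-1]$. Define $U:\Z\to\{0,1\}$ by
\[
U(x)=\#\{\sigma\in\Sigma: t_\sigma<\tau(x)\}\bmod2.
\]
This function is non-constant and has period $P$. Let $F$ be its restriction to $[0,1453]$. The corresponding symmetric function $f$ is non-trivial.

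Put $\rho=(E^Q-1)U$. Adding $Q$ to $x$ adds $1$ to $\tau(x)$ modulo $P$. When $\tau(x)=t_\sigma$, the count in the definition of $U$ goes up by one. When $\tau(x)=P-1$, it drops from $16$ to $0$, which keeps its parity. Otherwise it is unchanged. Since $725+\Sigma\subseteq[725,1023]$, for $x\in[0,P-1]$ we obtain
\begin{equation}\label{eq:rho}
\rho(x)=\begin{cases}s_\sigma&\text{if }x=725+\sigma\text{ with }\sigma\in\Sigma,\\0&\text{otherwise.}\end{cases}
\end{equation}

\medskip\noindent\textbf{Degree modulo 2.}
We have $725=1023-(2+8+32+256)$. So by Lucas's theorem, the points $x\in[0,P-1]$ at which $\binom{x}{725}$ is odd are exactly those of $725+\Sigma$. Both $\rho(x)$ and $\binom{x}{725}$ have period $P$ modulo $2$, so they are congruent for all $x$. Hence
\[
\Delta^{726}(E^Q-1)U\equiv0\pmod2.
\]
Since $Q$ is odd, the lowest term of $u^{726}((1+u)^Q-1)$ over $\Z_2$ is $u^{727}$. Fact~\ref{fac:diff}(c) gives $\Delta^{727}U\equiv0\pmod2$, and so $\deg_2(f)\le726$.

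\medskip\noindent\textbf{Degree modulo 3.}
Let $g:\Z\to\Z_3$ have period $3$. By \eqref{eq:rho} and \eqref{eq:signs}, we have $\sum_{x=0}^{P-1}g(x)\rho(x)=0$. Since $Q\equiv0$ and $P\equiv1\pmod3$, this sum also equals
\[
\sum_{y=Q}^{P+Q-1}g(y)U(y)-\sum_{y=0}^{P-1}g(y)U(y)
=\sum_{y=0}^{Q-1}\bigl(g(y+P)-g(y)\bigr)U(y)
=\sum_{y=0}^{Q-1}(\Delta g)(y)\,U(y).
\]
Taking $g(y)=y$ and $g(y)=\binom y2$ yields
\begin{equation}\label{eq:moments}
\sum_{y=0}^{Q-1}U(y)\equiv\sum_{y=0}^{Q-1}y\,U(y)\equiv0\pmod3.
\end{equation}
By \eqref{eq:rho}, $\rho$ vanishes on $[0,724]=[0,1453-Q]$. So $F$ extends to a function $V:\Z\to\{0,1\}$ with period $Q$. For $0\le i<Q$, Fact~\ref{fac:diff}(b) gives $\binom{Q-2}{i}\equiv\binom{-2}{i}=(-1)^i(i+1)\pmod3$. Thus, for every $x$,
\[
(\Delta^{Q-2}V)(x)\equiv-\sum_{i=0}^{Q-1}(i+1)V(x+i)\equiv-\sum_{y=0}^{Q-1}(y-x+1)U(y)\equiv0\pmod3,
\]
where the last step is \eqref{eq:moments}. Hence $\deg_3(f)\le Q-3=726$.

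Together, the two bounds give $\deg_6(f)\le726$.
\end{proof}

\section{Conclusion}\label{sec:con}

A periodicity lemma for two recurrences in different characteristics shows that $\deg_p(f)+\deg_q(f)\ge(1-o(1))n$ for every non-trivial symmetric function. This proves Conjecture~\ref{conj} in its asymptotic form for all moduli. The exact form holds for moduli that are not square-free, and fails for $m=6$.

We have not determined the second-order term. For fixed $m$, the deficit $n/2-\deg_m(f)$ is at most $O(n/\sqrt{\log n})$, while Theorem~\ref{thm:counter} exhibits a deficit of only $1/2$. The size of our error term comes from the count $2^{\alpha\beta}$ in Lemma~\ref{lem:main}. We do not know whether the deficit is unbounded for $m=6$, or whether it can be positive for odd $m$. For moduli that are not square-free, the best constant may exceed $1/2$. Our arguments rely on symmetry, and they leave open the conjecture in~\cite{SSW} that $\deg(f)$ and $\deg_{pq}(f)$ are polynomially related for all Boolean functions.

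\begin{thebibliography}{99}

\bibitem{BBR}
D.~A.~M. Barrington, R.~Beigel and S.~Rudich.
Representing Boolean functions as polynomials modulo composite numbers.
\emph{Computational Complexity}, 4:367--382, 1994.

\bibitem{FW}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{GR}
J.~von zur Gathen and J.~R. Roche.
Polynomials with two values.
\emph{Combinatorica}, 17:345--362, 1997.

\bibitem{GLS}
P.~Gopalan, S.~Lovett and A.~Shpilka.
On the complexity of Boolean functions in different characteristics.
In \emph{Proc. CCC}, 2009.

\bibitem{KM}
J.~Kari and E.~Moutot.
Nivat's conjecture and pattern complexity in algebraic subshifts.
arXiv:1806.07107, 2018.

\bibitem{KS}
J.~Kari and M.~Szabados.
An algebraic geometric approach to Nivat's conjecture.
arXiv:1605.05929, 2016.

\bibitem{LLTY}
C.-J. Lee, S.~V. Lokam, S.-C. Tsai and M.-C. Yang.
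On restricting no-junta Boolean function and degree lower bounds by polynomial method.
arXiv:1502.00357, 2015.

\bibitem{LS}
Q.~Li and X.~Sun.
On the modulo degree complexity of Boolean functions.
In \emph{Proc. COCOON}, 2017.

\bibitem{SSW}
X.~Sun, Y.~Sun, J.~Wang, K.~Wu, Z.~Xia and Y.~Zheng.
On the degree of Boolean functions as polynomials over $\mathbb{Z}_m$.
In \emph{Proc. ICALP}, 2020. Statement numbers refer to arXiv:1910.12458.

\bibitem{SW}
X.~Sun and C.~Wang.
Degree lower bounds for symmetric Boolean functions: breaking the prime-gap barrier.
arXiv:2611.26446, 2026.

\bibitem{Wilson}
R.~M. Wilson.
A lemma on polynomials modulo $p^m$ and applications to coding theory.
\emph{Discrete Mathematics}, 306:3154--3165, 2006.

\end{thebibliography}

\end{document}
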